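\documentclass[11pt]{article}

\usepackage[top=1.3in,bottom=1.3in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Fe}{\mathrm{F}_4^{-20}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\F}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\innp}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{A Morse-theoretic proof of homology vanishing for\\ discrete subgroups of $\mathrm{Sp}(n,1)$ and $\mathrm{F}_4^{-20}$}}
\author{Claude}
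\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connell, Farb and McReynolds proved that a finitely generated, torsion-free, discrete subgroup $\Gamma$ of $\Sp(n,1)$ (resp.\ $\Fe$) with infinite covolume and no parabolic elements has no homology in degree $4n-1$ (resp.\ $13,14,15$), whatever the coefficients. We give a short proof by applying Morse theory to a single Poincar\'e series. It uses neither the barycenter map nor the vanishing theorem for cycles of small mass. It also removes the hypothesis of finite generation, and produces a $K(\Gamma,1)$ of dimension at most $4n-2$ (resp.\ $12$).
\end{abstract}

\section{Introduction}

Corlette \cite{Corlette} discovered that in $\Sp(n,1)$, $n\geq 2$, and in $\Fe$, the orbits of a discrete subgroup of infinite covolume grow at a definitely slower exponential rate than those of a lattice. This gap has topological consequences. Carron--Pedon \cite[Thm D]{CP} showed that the quotient manifold has no integral homology in codimension one, provided that its ends have infinite volume. For finitely generated groups without parabolics, Connell--Farb--McReynolds \cite[Thm 1.1]{CFM} obtained vanishing with arbitrary coefficients, and reached codimension three in the case of $\Fe$.

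The proof in \cite{CFM} follows a strategy of Kapovich \cite{Kapovich}. One shrinks a cycle by iterating the barycenter map of Besson--Courtois--Gallot \cite{BCG}, and then applies a theorem of Gromov and Kapovich saying that cycles of small mass bound. The required Jacobian estimate rests on two long optimizations. Connell--McReynolds--Wang \cite{CMW} later replaced the map by a flow, and the Jacobian estimate by a much easier trace estimate. Their argument still needs the theorem on small cycles, and their result \cite[Cor.~1.9]{CMW} omits the groups for which Corlette's bound is an equality.

Here we prove the whole theorem without measuring any cycles. We write down an explicit function on the quotient manifold and bound the index of its critical points. Apart from Corlette's theorem, the tools are the Margulis lemma and elementary Morse theory.

\subsection{Results}

Let $X=\Hy^n_\F$, $n\geq 2$, be the hyperbolic space over $\F=\R,\mathbb{C},\mathbb{H}$ or $\mathbb{O}$, where $n=2$ if $\F=\mathbb{O}$. We scale the metric so that the maximum of the sectional curvature is $-1$, and write $\rho$ for the distance. Put
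\[ d=\dim_\R\F,\qquad m=dn=\dim X,\qquad h=m+d-2. \]
Spheres of radius $r$ in $X$ have volume $O(e^{hr})$. Throughout, $\Gamma$ is a discrete, torsion-free group of isometries of $X$ and $M=X/\Gamma$, so that $M$ is a $K(\Gamma,1)$. The groups $\Sp(n,1)$ and $\Fe$ act on $\Hy^n_{\mathbb{H}}$ and $\Hy^2_{\mathbb{O}}$, respectively.

\begin{thm}[{\bf Vanishing theorem}]\label{thm:main}
Suppose that $\Gamma$ has no parabolic elements and that $\Vol(M)=\infty$.
\begin{enumerate}
\item[(a)] If $\Gamma<\Sp(n,1)$ with $n\geq 2$, then $M$ is homotopy equivalent to a CW complex of dimension at most $4n-2$. Hence for every $\Gamma$--module $V$,
\[ H_i(\Gamma;V)=H^i(\Gamma;V)=0\quad\text{for } i\geq 4n-1. \]
\item[(b)] If $\Gamma<\Fe$, then $M$ is homotopy equivalent to a CW complex of dimension at most $12$. Hence for every $\Gamma$--module $V$,
\[ H_i(\Gamma;V)=H^i(\Gamma;V)=0\quad\text{for } i\geq 13. \]
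\end{enumerate}
\end{thm}

The statements about $H_i$, for finitely generated $\Gamma$, are the main theorem of \cite{CFM}. Since a lattice without parabolics is cocompact, the dimension gap of \cite[Cor.~1.2]{CFM} follows, now for the cohomological dimension $\cd$ as well as the homological dimension $\hd$.

\begin{cor}[{\bf Dimension gap}]
Let $\Gamma$ be a discrete, torsion-free subgroup of $\Sp(n,1)$, $n\geq2$ (resp.\ $\Fe$), without parabolic elements. If $\Gamma$ is a lattice, then $\hd(\Gamma)=\cd(\Gamma)=4n$ (resp.\ $16$). Otherwise $\hd(\Gamma)\leq\cd(\Gamma)\leq 4n-2$ (resp.\ $12$).
\end{cor}

\subsection{Critical points of a Poincar\'e series}

Fix $o\in X$. The \textbf{critical exponent} $\delta(\Gamma)$ is the infimum of those $s$ for which $\sum_{\ga\in\Gamma}e^{-s\rho(o,\ga o)}$ converges. For $s>\delta(\Gamma)$ we set
\[ \phi(x,y)=\bigl(\cosh\rho(x,y)\bigr)^{-s},\qquad u(x)=\sum_{\ga\in\Gamma}\phi(x,\ga o). \]
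The function $u$ is positive and $\Gamma$--invariant, and we also regard it as a function on $M$. The proof of Theorem~\ref{thm:main} has three steps.

\medskip
\noindent{\bf Step 1 (Few directions of convexity): } The Hessian of $u$ is controlled by one semidefinite form of trace at most $1$. A dimension count then gives the following.

\begin{thm}[{\bf The Hessian bound}]\label{thm:hess}
Let $(\F,q)$ be $(\mathbb{H},1)$ or $(\mathbb{O},3)$, and let
\[ s=h-2q+\frac{1}{h+2}. \]
If $\delta(\Gamma)<s$, then $\nabla^2u$ has at least $q+1$ negative eigenvalues at every point.
\end{thm}

\noindent{\bf Step 2 (Compactness): } We do not claim that $u$ tends to $0$ at infinity in $M$. It does so in the thick part, because it is square integrable, and this is enough.

\begin{prop}[{\bf Bounded superlevel components}]\label{prop:compact}
If $\Gamma$ has no parabolic elements and $s>\max\{\delta(\Gamma),h/2\}$, then for every $c>0$ each connected component of $\{u>c\}\subset M$ is relatively compact.
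\end{prop}

\noindent{\bf Step 3 (Morse theory): } Corlette's bound is exactly $\delta(\Gamma)\leq h-2q$, so both results apply. A Morse perturbation of $-\log u$ then builds $M$ from cells of dimension at most $m-q-1$.

\begin{rem}
The argument has the following antecedents.
\begin{enumerate}
\item Step 3 is the method of Andreotti--Frankel \cite{AF}. It was brought to the present subject by Connell--McReynolds--Wang, whose work is the closest to ours. They apply Morse theory to $-\log\|\mu_x\|$, where $\mu$ is a conformal density, and bound the index by averaging Hessians. This bounds $\cd(\Gamma)$ under the extra hypothesis that $\|\mu_x\|$ grows subexponentially \cite[Thm 1.10]{CMW}. Our additions are Proposition~\ref{prop:compact}, which needs no such hypothesis, and the count in Theorem~\ref{thm:hess}, which allows $s$ to exceed Corlette's bound.
\item For $\F=\mathbb{C}$ and $s=2$, Dey--Kapovich \cite{DK} used the series $-u$ as a plurisubharmonic function. The square integrability of $u$ is a form of the classical relation between $\delta(\Gamma)$ and the bottom of the spectrum (see \cite[Thm 4.2]{Corlette}); we prove it directly.
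\item The semidefinite form in Step 1 is the analogue of one used in \cite{BCG}. We work with the curvature tensor instead of almost complex structures, and so avoid the difficulty with the Cayley plane that Ruan \cite{Ruan} found and repaired in the barycenter method.
\end{enumerate}
\end{rem}

\paragraph{Layout.} The three steps occupy \S\ref{sec:hess}, \S\ref{sec:compact} and \S\ref{sec:proof}. In \S\ref{sec:cd}, which is not needed for Theorem~\ref{thm:main}, we note a consequence for all the spaces $\Hy^n_\F$.

\section{The main Hessian estimate}\label{sec:hess}

\subsection{Differentiating the series}

For a unit vector $v\in T_xX$, the Jacobi operator $R(\cdot,v)v$ vanishes on $v$, has eigenvalue $-4$ with multiplicity $d-1$, and has eigenvalue $-1$ with multiplicity $m-d$. Let $L(v)$ be the $d$--dimensional space spanned by $v$ and the $(-4)$--eigenspace, and let $P_v$ be the orthogonal projection onto $L(v)$. For unit vectors $v,w$ we then have
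\[ \innp{R(w,v)v,w}=-1-3|P_vw|^2+4\innp{v,w}^2. \]
The left side is symmetric in $v$ and $w$, so
\begin{equation}\label{eq:sym}
|P_vw|=|P_wv|.
\end{equation}

Fix $y\in X$ and put $r=\rho(\cdot,y)$, $v=\nabla r$ and $t=\tanh r$. By the Jacobi equation, $\nabla^2r$ has eigenvalue $0$ on $v$, eigenvalue $2\coth 2r=t^{-1}+t$ on $L(v)\cap v^\perp$, and eigenvalue $\coth r=t^{-1}$ on $L(v)^\perp$. The function $b=\log\cosh r$ is smooth on $X$, with $\nabla b=tv$ and $\nabla^2b=(1-t^2)\,dr\otimes dr+t\,\nabla^2r$. Its Hessian therefore has eigenvalues $1-t^2$, $1+t^2$ and $1$ on the same three spaces. For $\phi=\phi(\cdot,y)=e^{-sb}$ this gives $\nabla\phi=-s\phi\,tv$ and
\begin{equation}\label{eq:hessphi}
-\frac{\nabla^2\phi(w,w)}{s\phi}=|w|^2+t^2|P_vw|^2-(s+2)\,t^2\innp{v,w}^2 .
\end{equation}
At $y$ itself $t=0$, and these formulas hold with any unit vector $v$.

\begin{lemma}\label{lem:formula}
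Let $s>\delta(\Gamma)$. Then $u$ is $C^2$ and $|\nabla u|\leq su$. Put $A=-\nabla^2u/(su)$. At each $x\in X$ there is a positive semidefinite symmetric form $H$ on $T_xX$ with $\tr H\leq 1$ such that
\begin{align}
A(w,w)&=1+\tr\bigl(H|_{L(w)}\bigr)-(s+2)H(w,w)\quad\text{for all unit vectors } w,\label{eq:A}\\
\tr A&=m-(s+2-d)\tr H.\label{eq:trA}
\end{align}
\end{lemma}

\begin{proof}
The series $u$ converges locally uniformly. The first two derivatives of each term are bounded by a fixed multiple of that term, so $u$ is $C^2$ and may be differentiated termwise. In particular $|\nabla u|\leq su$.

Let $t_\ga,v_\ga$ be the values of $t,v$ at $x$ for $y=\ga o$. The weights $a_\ga=\phi(x,\ga o)/u(x)$ sum to $1$, and $A$ is the average of the forms \eqref{eq:hessphi} with these weights. Define
\[ H(w,w)=\sum_{\ga\in\Gamma}a_\ga t_\ga^2\innp{v_\ga,w}^2 . \]
Then $\tr H=\sum a_\ga t_\ga^2\leq 1$, and \eqref{eq:trA} follows from $\tr P_v=d$. For a unit vector $w$, \eqref{eq:sym} gives
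\[ \sum a_\ga t_\ga^2|P_{v_\ga}w|^2=\sum a_\ga t_\ga^2|P_wv_\ga|^2=\tr\bigl(H|_{L(w)}\bigr), \]
which proves \eqref{eq:A}.
\end{proof}

\subsection{Counting eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:hess}]
In both cases we have $q+d<m$ and $d-2<s<h$. Suppose that at some point $A$ has at most $q$ positive eigenvalues. Then $A\leq 0$ on a subspace $E$ of codimension $q$, and \eqref{eq:A} shows that $H(e,e)\geq 1/(s+2)$ for every unit vector $e\in E$.

Let $w$ be any unit vector. Since $q+d<m$, there is a unit vector $e\in E\cap L(w)^\perp$. Using \eqref{eq:A} again,
\[ A(w,w)\leq 1+\tr\bigl(H|_{L(w)}\bigr)\leq 1+\tr H-H(e,e)\leq 2-\frac1{s+2}. \]
This bounds each of the at most $q$ positive eigenvalues of $A$, so
\[ \tr A\leq q\Bigl(2-\frac{1}{s+2}\Bigr)<2q-\frac1{h+2}=h-s. \]
But \eqref{eq:trA} gives $\tr A\geq m-(s+2-d)=h-s$, a contradiction.
\end{proof}

\section{The superlevel sets}\label{sec:compact}

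\subsection{Square integrability}

\begin{lemma}\label{lem:L2}
If $s>\max\{\delta(\Gamma),h/2\}$, then $u\in L^2(M)$.
\end{lemma}

\begin{proof}
Let $y\in X$ and $D=\rho(o,y)$. Given $x\in X$, let $z$ be the point of the segment $[o,y]$ nearest to $x$. For $p=o$ or $p=y$, either the triangle $xzp$ is degenerate with $z\in\{x,p\}$, or its angle at $z$ is at least $\pi/2$. Comparison with curvature $-1$ gives
\[ \cosh\rho(x,p)\geq\cosh\rho(x,z)\cosh\rho(z,p). \]
The point $z$ is within distance $1$ of one of the points $z_j\in[o,y]$ with $\rho(o,z_j)=j$, where $j=0,\dots,\lfloor D\rfloor$. Since $\cosh r\geq e^r/2$, we obtain
\[ \phi(x,o)\phi(x,y)\leq 16^se^{-sD}e^{-2s\rho(x,z)}\leq (4e)^{2s}e^{-sD}\sum_{j=0}^{\lfloor D\rfloor}e^{-2s\rho(x,z_j)}. \]
The terms of the last sum all have the same integral over $X$, and it is finite because $2s>h$. Hence $\int_X\phi(x,o)\phi(x,y)\,dx\leq C(1+D)e^{-sD}$ with $C$ independent of $y$. Unfolding one factor of $u$ gives
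\[ \int_Mu^2=\int_X\phi(x,o)u(x)\,dx\leq C\sum_{\ga\in\Gamma}\bigl(1+\rho(o,\ga o)\bigr)e^{-s\rho(o,\ga o)}, \]
which is finite because $s>\delta(\Gamma)$.
\end{proof}

\subsection{The thin part}

Let $M_{<\eps}$ be the open set where the injectivity radius is less than $\eps$. We use the thick--thin decomposition given by the Margulis lemma (see \cite[\S10]{BGS}, \cite[\S3.5]{Bowditch}): for small $\eps>0$, each component of $M_{<\eps}$ is either a bounded neighborhood of a closed geodesic, called a \textbf{tube}, or a cusp, and cusps occur only if $\Gamma$ contains parabolic elements. Fix such an $\eps$.

A compact subset of $M$ meets only finitely many tubes. Indeed, only finitely many $\ga\neq 1$ move some point of a given compact subset of $X$ by less than $2\eps$, and each set $\{x:\rho(x,\ga x)<2\eps\}$ is convex, so it projects into a single component of $M_{<\eps}$.

\begin{proof}[Proof of Proposition \ref{prop:compact}]
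We first show that the closed set $K=\{u\geq c\}\setminus M_{<\eps}$ is compact. The $\eps$--ball about a point of $K$ is isometric to an $\eps$--ball in $X$, and $u\geq ce^{-s\eps}$ on it because $|\nabla\log u|\leq s$. By Lemma~\ref{lem:L2} there cannot be infinitely many disjoint balls of this kind. So $K$ is bounded, and hence compact.

Now let $W$ be a component of $\{u>c\}$. As $\Gamma$ has no parabolic elements, every point of $W\setminus K$ lies in a tube. If $W$ is contained in one tube, it is bounded. Otherwise, since $W$ is connected, it meets the frontier of every tube that it intersects. These frontier points are not in $M_{<\eps}$, so they lie in $K$. Every tube intersecting $W$ therefore meets the closed $1$--neighborhood of $K$. Thus $W$ is covered by $K$ and finitely many tubes, and is again bounded.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

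We need Corlette's gap theorem, and the standard Morse theory argument with properness weakened to a condition on components.

\begin{thm}[{\cite[Thm 4.4]{Corlette}}]\label{thm:corlette}
A discrete subgroup $\Gamma$ of infinite covolume in $\Sp(n,1)$, $n\geq 2$, satisfies $\delta(\Gamma)\leq 4n$. One of infinite covolume in $\Fe$ satisfies $\delta(\Gamma)\leq 16$.
\end{thm}

\begin{lemma}\label{lem:morse}
Let $f\colon M\to\R$ be a $C^2$ function such that
\begin{enumerate}
\item[(i)] at every point, $\nabla^2f$ has at most $k$ nonpositive eigenvalues;
\item[(ii)] for every $c\in\R$, each component of $\{f<c\}$ is relatively compact.
\end{enumerate}
Then $M$ is homotopy equivalent to a CW complex of dimension at most $k$.
\end{lemma}

\begin{proof}
Condition (i) is open in the strong $C^2$ topology, in which smooth Morse functions are dense \cite[Ch.~2, Thm 2.6 and Ch.~6, Thm 1.2]{Hirsch}. Choose a smooth Morse function $g$ satisfying (i) with $|g-f|<1$. Its critical points have index at most $k$, and by (ii) each component of each set $\{g\leq c\}$ is compact.

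Fix $x_0\in M$ and regular values $g(x_0)<c_1<c_2<\cdots$ tending to infinity. Let $N_i$ be the component of $\{g\leq c_i\}$ containing $x_0$, and put $N_0=\emptyset$. The $N_i$ are compact manifolds with boundary, each in the interior of the next, and they exhaust $M$ because $M$ is connected. For $i\geq1$, the set $N_i$ is a component of the sublevel set $N_{i+1}\cap\{g\leq c_i\}$ of $g|_{N_{i+1}}$. By Morse theory on the compact manifold $N_{i+1}$ \cite[\S3]{Milnor}, it is obtained from $N_i$, up to homotopy, by attaching one cell of dimension at most $k$ for each critical point in $N_{i+1}\setminus N_i$. This includes the cells that build the other components of the sublevel set, and holds for $i=0$ too. Passing to the union, as in the proof of \cite[Thm 3.5]{Milnor}, gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $q$ and $s$ as in Theorem~\ref{thm:hess}. The relevant numbers are
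\[
\begin{array}{c|ccccc}
 & m & h & q & h-2q & m-q-1\\ \hline
\Sp(n,1) & 4n & 4n+2 & 1 & 4n & 4n-2\\
\Fe & 16 & 22 & 3 & 16 & 12
\end{array}
\]
By Theorem~\ref{thm:corlette} we have $\delta(\Gamma)\leq h-2q<s$, and clearly $h/2<s$. Put $f=-\log u$, so that
\begin{equation}\label{eq:hessf}
\nabla^2f=-\frac{\nabla^2u}{u}+df\otimes df\geq sA.
\end{equation}
By Theorem~\ref{thm:hess}, $f$ satisfies condition (i) of Lemma~\ref{lem:morse} with $k=m-q-1$. By Proposition~\ref{prop:compact}, it satisfies condition (ii). So $\Gamma$ has a $K(\Gamma,1)$ of dimension at most $m-q-1$, and its homology and cohomology vanish in all higher degrees with any coefficients.
\end{proof}

\section{Cohomological dimension and the critical exponent}\label{sec:cd}

For real hyperbolic groups without parabolics, Kapovich proved that $\hd(\Gamma)\leq\delta(\Gamma)+1$ and conjectured the same bound for $\cd(\Gamma)$; see \cite[Thm 1.1 and Conj.~1.4]{Kapovich} for the general statements. The same function gives this bound when $\delta(\Gamma)\geq h/2$.

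\begin{thm}
Let $\Gamma$ be a discrete, torsion-free group of isometries of any of the spaces $\Hy^n_\F$, without parabolic elements. Then $\cd(\Gamma)\leq\max\{\delta(\Gamma),h/2\}+1$.
\end{thm}

\begin{proof}
Let $s>\max\{\delta(\Gamma),h/2\}$. Since $w\in L(w)$, equation \eqref{eq:A} gives $A(w,w)\geq 1-(s+1)H(w,w)$ for unit vectors $w$. If $A\leq0$ on a subspace of dimension $k$, then summing over an orthonormal basis of it gives $k\leq(s+1)\tr H\leq s+1$. By \eqref{eq:hessf}, Proposition~\ref{prop:compact} and Lemma~\ref{lem:morse}, we get $\cd(\Gamma)\leq s+1$. Now let $s$ decrease to $\max\{\delta(\Gamma),h/2\}$.
\end{proof}

\begin{thebibliography}{CMW23}
\small

\bibitem[AF59]{AF}
A.~Andreotti and T.~Frankel, \textsl{The Lefschetz theorem on hyperplane sections}, Ann. of Math. (2) \textbf{69} (1959), 713--717.

\bibitem[BGS85]{BGS}
W.~Ballmann, M.~Gromov, and V.~Schroeder, \textsl{Manifolds of Nonpositive Curvature}, Birkh\"auser, 1985.

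\bibitem[BCG99]{BCG}
G.~Besson, G.~Courtois, and S.~Gallot, \textsl{Lemme de Schwarz r\'eel et applications g\'eom\'etriques}, Acta Math. \textbf{183} (1999), 145--169.

\bibitem[Bow95]{Bowditch}
B.~H.~Bowditch, \textsl{Geometrical finiteness with variable negative curvature}, Duke Math. J. \textbf{77} (1995), 229--274.

\bibitem[CP04]{CP}
G.~Carron and E.~Pedon, \textsl{On the differential form spectrum of hyperbolic manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 705--747.

\bibitem[CFM15]{CFM}
C.~Connell, B.~Farb, and D.~B.~McReynolds, \textsl{A vanishing theorem for the homology of discrete subgroups of $\mathrm{Sp}(n,1)$ and $\mathrm{F}_4^{-20}$}, arXiv:1506.03516.

\bibitem[CMW23]{CMW}
C.~Connell, D.~B.~McReynolds, and S.~Wang, \textsl{The natural flow and the critical exponent}, arXiv:2302.12665.

\bibitem[Cor90]{Corlette}
K.~Corlette, \textsl{Hausdorff dimensions of limit sets. I}, Invent. Math. \textbf{102} (1990), 521--541.

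\bibitem[DK20]{DK}
S.~Dey and M.~Kapovich, \textsl{A note on complex-hyperbolic Kleinian groups}, arXiv:2001.04012.

\bibitem[Hir76]{Hirsch}
M.~W.~Hirsch, \textsl{Differential Topology}, Springer, 1976.

\bibitem[Kap09]{Kapovich}
M.~Kapovich, \textsl{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. \textbf{18} (2009), 2017--2054.

\bibitem[Mil63]{Milnor}
J.~Milnor, \textsl{Morse Theory}, Princeton University Press, 1963.

\bibitem[Rua22]{Ruan}
Y.~Ruan, \textsl{The Cayley hyperbolic space and volume entropy rigidity}, arXiv:2203.14418.

\end{thebibliography}
\end{document}
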